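\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{On the number of identities between\\ Boyd's Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(k)$ be the Mahler measure of $x+x^{-1}+y+y^{-1}+k$. Lal\'in proved that $m(5)=6m(1)$ and asked for all identities of this kind. We prove unconditionally that, for distinct rationals $k^2,l^2$ of height at most $X$, there are at most $(\log X)^C$ identities $m(k)=r\,m(l)$ with $r\in\Q$. Nothing is assumed about the height of $r$ or about the two curves. For $k^2\in\Z$ we obtain the same bound for identities with any fixed number of terms, and a corresponding result for polynomial relations of bounded degree.
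\end{abstract}

\noindent{\it keywords}: Mahler measure, elliptic curves, $G$-functions, linear independence

\noindent{\it Mathematics Subject Classification}: 11R06, 11J72, 11J91, 11G05

\section{Introduction}

Among the families of polynomials examined by Boyd \cite{Bo}, the best known is
\[P_k(x,y)=x+\frac1x+y+\frac1y+k.\]
Its Mahler measure
\[m(k)=\int_0^1\int_0^1\log\left|P_k\left(\e^{2\pi\ii\theta_1},\e^{2\pi\ii\theta_2}\right)\right|\dd\theta_1\dd\theta_2\]
depends only on $t=k^2$, and we also write it as $\mu(t)$. For $t\neq0,16$ the curve $P_k=0$ has genus one. Following Rodriguez-Villegas \cite{RV}, we take the model
\[E_k:\quad y^2=x\left(x^2+t(t-8)x+16t^2\right).\]
The conjecture of Boyd and Rodriguez-Villegas, which grew out of the work of Deninger \cite{D}, says that $m(k)\in\Q^\times L'(E_k,0)$ when $k^2\in\Z$. Several cases are proved in \cite{RV,RZ1,RZ2,Br,LSZ}; see \cite{ABLR} for a recent account.

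The conjecture makes $m(k)/m(l)$ rational whenever $E_k$ and $E_l$ are isogenous over $\Q$. The following identities are known, by \cite{La}, \cite{LR} and \cite{RV} respectively:
\begin{equation}\label{eq:known}
\begin{gathered}
m(1):m(3\ii):m(5):m(16)=1:5:6:11,\\
m(2):m(\ii\sqrt2):m(3\sqrt2):m(8)=2:3:5:8,\\
m(2\sqrt2):m(4\ii)=1:2.
\end{gathered}
\end{equation}
After proving $m(5)=6m(1)$, Lal\'in \cite{La} asked for a list of all such identities. It is not difficult to check that isogenies predict nothing beyond (\ref{eq:known}) for $k^2\in\Z$ (Proposition \ref{prop:isog}). The real difficulty is to exclude identities between the numbers $m(k)$ that have no geometric explanation. We prove that there are very few identities of any origin. The height of a reduced fraction $p/q$ is $\max(|p|,|q|)$, and $X\geq3$ throughout.

\begin{thm}\label{thm:two}
There is an absolute constant $C$ such that at most $(\log X)^C$ pairs $(k^2,l^2)$ of distinct non-zero rationals of height at most $X$ satisfy $m(k)/m(l)\in\Q$. The same holds, with $C=C(d)$, for the pairs such that $m(k)/m(l)$ is algebraic of degree at most $d$.
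\end{thm}

\begin{thm}\label{thm:int}
Let $n,d\geq1$. There is a constant $C=C(n,d)$ with the following properties, where $k_1^2,\dots,k_n^2$ denote distinct non-zero integers in $[-X,X]$.
\begin{itemize}
\item[(a)] At most $(\log X)^C$ tuples $(k_1^2,\dots,k_n^2)$ admit an identity
\[c_1m(k_1)+\dots+c_nm(k_n)=0,\qquad c_1,\dots,c_n\in\Q^\times.\]
\item[(b)] There is a set of at most $(\log X)^C$ integers such that, if no $k_i^2$ belongs to it, then no non-zero polynomial over $\Q$ of degree at most $d$ vanishes at $(m(k_1),\dots,m(k_n))$.
\end{itemize}
\end{thm}

Both results come from a single statement. Fix a finite set $\Sigma\subset\Q$ containing $16$. A tuple $(a_1,\dots,a_n)$ of distinct non-zero rationals is \emph{admissible} if no three of the curves $E_{\sqrt{a_i}}$ with $a_i\notin\Sigma$ are isogenous to one another over $\C$. It is \emph{$d$-minimal} if a non-zero polynomial over $\Q$ of total degree at most $d$ vanishes at $(\mu(a_1),\dots,\mu(a_n))$, and no proper subtuple has this property.

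\begin{thm}\label{thm:main}
The number of admissible $d$-minimal $n$-tuples whose entries have height at most $X$ is at most $(\log X)^C$, where $C=C(n,d,\Sigma)$.
\end{thm}

One cannot replace ``three'' by ``four'' in the definition of admissibility. Indeed, the functional equation of Kurokawa and Ochiai \cite{KO},
\[m(4h^2)+m(4/h^2)=2m(2(h+1/h)),\]
gives $\gg X^{1/2}$ three-term identities as $h$ runs over the rationals.

The coefficients of our relations may have any height. For this reason the counting theorems of Bombieri and Pila \cite{BP} and their polylogarithmic refinements \cite{BNZ} do not give these results, although we borrow their descent through hypersurfaces. We combine it with an auxiliary function in the style of Bombieri's version of the Schneider--Lang theorem \cite{Bm1}, and with two tools from the theory of $G$-functions \cite{Bm2,CC,An}, namely Galochkin's condition and Shidlovsky's determinant argument. For other recent work on relations among periods and on counting algebraic relations, see \cite{BBU,BHKS}.

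\section{Differential identities}

Let $F(z)={}_2F_1\left(\frac12,\frac12;1;z\right)=\frac2\pi\int_0^{\pi/2}(1-z\sin^2\theta)^{-1/2}\dd\theta$. This function has positive real part on $\C\setminus[1,\infty)$. The hypergeometric formulas for $m(k)$ (see \cite{RV,KO,RZ2}) give $t\mu'(t)=v(t)$, where
\[v(t)=\frac12F\left(\frac{16}t\right)\quad(t<0\text{ or }t>16),\qquad v(t)=\frac{\sqrt t}8F\left(\frac t{16}\right)\quad(0<t<16).\]
Since $\mu$ is continuous and $\mu(0)=0$, we have $\mu(t)>0$ for real $t\neq0$. Both $\mu$ and $v$ extend holomorphically to any closed disc with real centre that avoids $0$ and $16$, and $v$ has no zero there. The hypergeometric equation becomes $Lv=0$, with
\[Lf=\left((t-16)f'\right)'-\frac4{t^2}f.\]
We shall work with the inhomogeneous equation
\begin{equation}\label{eq:g}
Lg=\frac1t.
\end{equation}
For $a\in\Q\setminus\{0,16\}$, let $g_a\in\Q[[t-a]]$ be its solution with $g_a(a)=g_a'(a)=0$. The derivative of $(t-16)(g_a'v-g_av')$ is $vLg_a-g_aLv=\mu'$. Therefore
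\begin{equation}\label{eq:key}
g_a'(t)=\frac{\mu(t)-\mu(a)}{(t-16)v(t)}+\frac{v'(t)}{v(t)}\,g_a(t).
\end{equation}
This identity links the number $\mu(a)$ to power series with rational coefficients. We need two facts about these series.

\begin{lem}\label{lem:ind}
Let $t_1,\dots,t_r$ be distinct non-constant regular functions on an irreducible complex variety $Y$. Let $a$ be a smooth point at which their values $a_i$ differ from $0$ and $16$, and suppose that no three of the curves $E_{\sqrt{a_i}}$ are isogenous to one another. If $g_i$ is any solution of (\ref{eq:g}) near $a_i$, then the $2r$ germs $g_i(t_i),g_i'(t_i)$ are algebraically independent over $\C(Y)$.
\end{lem}

\begin{proof}
Uniformize $\C\setminus\{0,16\}$ by $t=16/\lambda(\tau)$, where $\lambda$ is the modular lambda function. Then $E_{\sqrt t}$ is isogenous to $\C/(\Z+\tau\Z)$, and the kernel of $L$ is spanned by $\theta_3^2=F(\lambda)$ and $\tau\theta_3^2$. The Wronskian $(t-16)\theta_3^4\,\mathrm d\tau/\mathrm dt$ is constant, and $\lambda'/\lambda=\pi\ii\theta_4^4$. So the substitution $g=\theta_3^2\psi$ turns (\ref{eq:g}) into $\mathrm d^2\psi/\mathrm d\tau^2=c\,\Phi$, where $c\ne0$ is a constant and
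\[\Phi=\theta_3^2\theta_4^4=1-4\e^{\pi\ii\tau}+\cdots.\]
The form $\Phi$ has weight $3$ on $\Gamma(4)$ and is invariant up to sign under $\Gamma(2)$. It vanishes at every cusp that is not $\Gamma(2)$-equivalent to $\infty$.

The solutions of (\ref{eq:g}) thus form an affine plane whose monodromy cocycle is, up to a non-zero factor, the Eichler--Shimura cocycle of $\Phi$. Recall that a non-zero form of weight $3$ has a non-zero Eichler--Shimura class on every subgroup of finite index. Otherwise one of its second primitives would be a holomorphic modular form of weight $-1$.

Let $Y^\circ$ be the set of smooth points where all $t_i\neq0,16$, and lift each $t_i$ to a function $\tau_i$ on its universal cover. A subgroup $\Pi$ of finite index in $\pi_1(Y^\circ,a)$ acts on each $\tau_i$ through $\Gamma(4)$. The image has finite index, because $t_i$ is dominant. Let $\mathcal A_i$ be the affine plane of solutions near $a_i$, and let $V_i$ be its space of translations, which is an irreducible $\Pi$-module. Let $\mathcal G$ be the Zariski closure of $\Pi$ in the affine group of $\mathcal A=\prod\mathcal A_i$, and let $\mathcal U\subset\bigoplus V_i$ be the submodule of translations in $\mathcal G$. The group $\mathcal G/\mathcal U$ is reductive, since $\bigoplus V_i$ is semisimple.

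We claim that $\mathcal U=\bigoplus V_i$. If not, choose an irreducible quotient $(\iota_i):\bigoplus V_i\to V$ that kills $\mathcal U$. The reductive group $\mathcal G/\mathcal U$ has a fixed point on the corresponding quotient of $\mathcal A$, so
\begin{equation}\label{eq:classes}
\sum_i\iota_i[\mathcal A_i]=0\quad\text{in }H^1(\Pi,V).
\end{equation}
Each non-zero $\iota_i$ is an isomorphism. As $[\mathcal A_i]\neq0$, at least two are non-zero.

Suppose that $\iota_i,\iota_j\neq0$. Then $\mathrm{Hom}_\Pi(V_i,V_j)$ is a line defined over $\Q$. By the theorem of the fixed part \cite[4.1.2]{De} it is a Hodge substructure, necessarily of type $(0,0)$. Hence it is spanned by some $\gamma\in\mathrm{GL}_2^+(\Q)$ with $\tau_j=\gamma\tau_i$, and the two curves are isogenous. By hypothesis, (\ref{eq:classes}) therefore has exactly two non-zero terms, and it says that the classes of $\Phi$ and $\Phi|_3\gamma$ are proportional. The two forms are then proportional too. In particular $\Phi$ does not vanish at $\gamma\infty$. After multiplying $\gamma$ on the left by an element of $\Gamma(2)$, we may assume that $\gamma\tau=\alpha\tau+\beta$. The first two terms of $\Phi$ give $\alpha=1$ and $\beta\in2\Z$. Thus $t_i=t_j$, a contradiction which proves the claim.

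The points of $\mathcal A$ that satisfy a given polynomial relation over $\C(Y)$ form a Zariski closed, $\Pi$-stable set. By the claim, this set is empty or all of $\mathcal A$. In the second case the polynomial is zero, since the values of $g_i,g_i'$ at any point near $a_i$ can be prescribed freely.
\end{proof}

\begin{lem}\label{lem:den}
There is an absolute constant $c_0$ such that, if $a\in\Q\setminus\{0,16\}$ has height at most $X$, the Taylor coefficients of $g_a$ and $g_a'$ at $a$ of order at most $s$ have a common denominator at most $X^{c_0(s+1)}$.
\end{lem}

\begin{proof}
Write (\ref{eq:g}) as a first order system for $\mathbf g=(1,g,g')^T$, and define $A_j\in M_3(\Q(t))$ by differentiating the system, so that $\mathbf g^{(j)}=A_j\mathbf g$. With $T=t^2(t-16)$, the entries of $T^jA_j$ are polynomials of degree at most $3j$.

We use the theorem of the Chudnovskys (\cite{CC}; see also \cite[Ch.~VI]{An} and \cite[Ch.~VIII]{DGS}). If such a system has a solution whose components are $G$-functions linearly independent over $\Q(t)$, then it satisfies Galochkin's condition: there are a constant $c$ and positive integers $q_s\leq c^{s+1}$ with $q_sT^jA_j/j!\in M_3(\Z[t])$ for all $j\leq s$.

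Since $t^2L=t\vartheta^2-16(\vartheta-\frac12)^2$ with $\vartheta=t\,\mathrm d/\mathrm dt$, equation (\ref{eq:g}) has the solution
\[g=-\frac t4\,{}_3F_2\left(1,1,1;\frac32,\frac32;\frac t{16}\right).\]
This is a $G$-function, and $1,g,g'$ are independent by Lemma \ref{lem:ind} with $r=1$. So the theorem applies. For $a=p/q$, the integer $q_s|p^2(p-16q)|^s$ is a common denominator of the required size.
\end{proof}

\section{The auxiliary function}

Fix $n$, $d$ and $\Sigma$. In this section $C$ denotes constants that depend only on these data.

\begin{prop}\label{prop:hyp}
Let $Y\subset\C^n$ be an irreducible variety of dimension $\kappa\geq1$ and degree at most $\delta$. Let $S\subset Y$ be a set of admissible $d$-minimal tuples whose entries have height at most $X$. Then some polynomial of degree at most $(\delta\log X)^C$ vanishes on $S$ but not on all of $Y$.
\end{prop}

Call a quantity \emph{moderate} if it is at most $(\delta\log X)^C$, and call a subset of $Y$ \emph{thin} if it satisfies the conclusion of the proposition. As $Y$ is irreducible, a union of a moderate number of thin sets is thin. We may therefore discard thin subsets of $S$, or split $S$ into a moderate number of parts. The proof has five steps.

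\medskip\noindent\emph{Step 1: local coordinates.}
Number the coordinates so that $t_1,\dots,t_r$ are those that are not constant on $Y$. Discard the points $a\in S$ with $a_i\in\Sigma$ for some $i\leq r$.

We may assume that every polynomial of degree at most $\delta$ that vanishes on $S$ vanishes on $Y$, since otherwise we are done. By Cramer's rule, the space of these polynomials has a basis with integer coefficients of moderate logarithmic height. This space contains the equations of the generic linear projections of $Y$ to $\C^{\kappa+1}$, so its differentials span the conormal space at a general point of $Y$. Hence some $n-\kappa$ members of the basis have a maximal Jacobian minor $J$ that is not identically zero on $Y$. (If $\kappa=n$, put $J=1$.) Discard the points where $J=0$.

Each remaining $a\in S$ is a smooth point of $Y$, and Lemma \ref{lem:ind} applies at it. The $\kappa$ differences $t_i-a_i$ whose indices do not occur among the columns of the minor are local coordinates $z$ at $a$. Let $t=\varphi_a(z)$ be the resulting chart. There is a positive integer $b_a$, with $\log b_a$ moderate, such that
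\begin{equation}\label{eq:chart}
\varphi_a(b_az)-a\in\Z[[z]]^n,\qquad|\varphi_a(z)-a|\leq\frac1{12X}\quad\text{for }|z|\leq\frac1{b_a},
\end{equation}
where all norms are maximum norms. To see this, let $z'$ denote the other differences $t_i-a_i$. After inverting the Jacobian matrix at $a$, the equations read $z'=\Omega(z,z')$. Here $\Omega$ has degree at most $\delta$ and rational coefficients of moderate logarithmic height, and its terms of degree at most $1$ are linear in $z$ alone. If $b$ is a common denominator of the coefficients, then $\Omega(b^2z,bz')/b$ has integer coefficients, and iteration gives the first assertion. If $B\geq1$ bounds the sum of their absolute values and $\eta=1/(12X\delta B)$, then $\Omega(z,\cdot)$ is a contraction of $|z'|\leq\eta$ for $|z|\leq\eta^2$. This gives the second.

A rational $c\neq0,16$ of height at most $X$ lies at a distance $2\rho\in[1/X,X]$ from $\{0,16\}$. By dyadic subdivision, $O(\log X)$ of the intervals $|t-c|\leq\rho/3$ cover all such rationals. After splitting $S$, we may assume that for each $i\leq r$ all the $a_i$ lie in one of these intervals, with data $c_i,\rho_i$. Put
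\[\xi_i=(t_i-c_i)/\rho_i\qquad(1\leq i\leq r).\]
The functions $\mu(t_i)$, $v(t_i)^{\pm1}$ and $g_{a_i}(t_i)$ are holomorphic for $|\xi_i|\leq1$. By (\ref{eq:chart}), $|\xi(\varphi_a(z))|\leq1/2$ for $|z|\leq1/b_a$. Each $\xi_i(a)$ has denominator at most $17X^3\leq X^6$. Multiplying $b_a$ by the numerators of the $\rho_i$, we may also assume that $\xi(\varphi_a(b_az))-\xi(a)$ has integer coefficients.

\medskip\noindent\emph{Step 2: the effect of the relations.}
For each $a\in S$ fix a non-zero $Q_a\in\Z[Z_1,\dots,Z_n]$ of degree at most $d$ that vanishes at $(\mu(a_1),\dots,\mu(a_n))$. By minimality, $Z_1$ occurs in $Q_a$, and the leading coefficient of $Q_a$ with respect to $Z_1$ takes a non-zero value $\omega(a)$ at this point. After splitting $S$ again, we may assume that $\deg_{Z_1}Q_a$ does not depend on $a$.

Put $K=\lceil20n\log X\rceil$ and $D=C_1K^{n+1}$, where $C_1$ is a large integer that depends only on $n$ and $d$. Let $W_j$ be the complex space of functions on $S$ spanned by the monomials of degree at most $j$ in the coefficients of $Q_a$. Then $\dim W_j\leq(j+1)^C$. Since also $1\leq\dim W_j\leq|S|$, there is a multiple $j$ of $D$ with
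\begin{equation}\label{eq:j}
0\leq j\leq D\log_2|S|,\qquad\dim W_{j+D}\leq2\dim W_j.
\end{equation}
Fix such a $j$. As $|S|\leq(3X^2)^n$, both $j$ and $h=\dim W_j$ are moderate. Choose a basis $w_1,\dots,w_h$ of $W_j$ that consists of integer-valued functions.

Let $U$ be the space of functions on $S$ spanned by
\[w(a)\,\mu(a_1)^{\beta_1}\cdots\mu(a_r)^{\beta_r},\qquad w\in W_j,\quad|\beta|\leq D.\]
For a multi-index, $|\beta|$ is the sum of its entries. We claim that
\begin{equation}\label{eq:U}
\dim U\leq ChD^{r-1}.
\end{equation}
Multiplication by $\omega^D$ does not change the dimension. Pseudo-division by $Q_a$ with respect to $Z_1$ writes $\omega(a)^D\prod\mu(a_i)^{\beta_i}$ as a polynomial in $\mu(a_1),\dots,\mu(a_n)$, of degree less than $d$ in $\mu(a_1)$ and of total degree at most $(d+1)D$, with coefficients in $W_D$. The numbers $\mu(a_i)$ with $i>r$ are constant on $S$. So $\dim U\leq CD^{r-1}\dim W_{j+D}$, and (\ref{eq:U}) follows from (\ref{eq:j}).

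\medskip\noindent\emph{Step 3: the construction.}
Let $\nu$ be a large integer. It will tend to infinity with all the previous data fixed, which is why the heights of the $Q_a$ play no role. Put
\[\sigma=\max_{a\in S}\log b_a+2nc_0D\log X,\qquad s=\lfloor\nu/\sigma\rfloor.\]
Note that $\sigma$ is moderate. Let $H(\nu)$ be the dimension of the space of polynomials of degree at most $\nu$ restricted to $Y$. It has a basis of monomials $\xi^\alpha$ with $|\alpha|\leq\nu$, and $H(K\nu)/H(\nu)\to K^\kappa$.

Take indeterminates $G=(G_1,\dots,G_r)$ and $G'=(G_1',\dots,G_r')$, and consider
\[\mathcal P=\sum p_{i\alpha\beta\gamma}\,w_i\,\xi^\alpha\,G'^{\beta}G^\gamma,\qquad p_{i\alpha\beta\gamma}\in\Z,\]
where $1\leq i\leq h$, $\xi^\alpha$ runs over our basis, and $|\beta|,|\gamma|\leq D$. The number of unknowns is $M=h\binom{D+r}r^2H(\nu)$. For $a\in S$, let $\mathcal P_a$ be obtained by replacing each $w_i$ by $w_i(a)$. Let $f_a\in\Q[[z]]$ be obtained from $\mathcal P_a$ by the substitutions
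\[G_i=g_{a_i}(t_i),\qquad G_i'=g_{a_i}'(t_i),\qquad t=\varphi_a(z).\]
Let $\Lambda$ be the linear map that sends $p=(p_{i\alpha\beta\gamma})$ to the list of the Taylor coefficients of order at most $s$ of all the $f_a$. We will find $p\neq0$ with $\Lambda p=0$.

By Step 1 and Lemma \ref{lem:den}, each entry of $\Lambda p$ is a rational number with denominator at most
\begin{equation}\label{eq:liouville}
X^{6n\nu}\,b_a^s\,X^{2nc_0D(s+1)}\leq X^{6n\nu}\e^{\sigma(s+1)}\leq X^{8n\nu}.
\end{equation}

On the other hand, eliminating the $g_{a_i}'$ by (\ref{eq:key}) gives
\begin{equation}\label{eq:expand}
f_a=\sum_{u}\sum_{|\gamma|\leq2D}u(a)\,\Psi_{u\gamma}(\xi)\prod_{i=1}^rg_{a_i}(t_i)^{\gamma_i},
\end{equation}
where $u$ runs over a fixed basis of $U$. The functions $\Psi_{u\gamma}$ are linear in $p$ and \emph{do not depend on $a$}. They are holomorphic on $|\xi|\leq1$, and bounded there by $M|p|$ times a constant independent of $\nu$.

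Define $\Lambda'$ in the same way as $\Lambda$, but with each $\Psi_{u\gamma}$ in (\ref{eq:expand}) replaced by its Taylor polynomial of degree $K\nu$ at $\xi=0$. Only the restrictions of these polynomials to $Y$ matter. Hence $\Lambda'$ has complex rank at most
\[R=\dim U\binom{2D+r}rH(K\nu).\]
By (\ref{eq:U}), $R/M\leq CK^n/D$ for large $\nu$, with $C$ independent of $C_1$. We choose $C_1$ so that $M\geq2KR$.

On $|\xi|\leq1/2$ the truncation changes $\Psi_{u\gamma}$ by $O(M|p|\nu^r2^{-K\nu})$. Apply Cauchy's inequalities on $|z|\leq1/b_a$, and note that $b_a^s\leq\e^\nu$ and that $M$ grows polynomially in $\nu$. For $|p|\leq\e^\nu$ and large $\nu$ we get
\[|\Lambda'p|\leq\e^{3\nu},\qquad|\Lambda p-\Lambda'p|\leq\varepsilon:=\e^{3\nu}2^{-K\nu}.\]
A ball of radius $\e^{3\nu}$ in a normed space of real dimension at most $2R$ is covered by at most $(1+2^{K\nu+1})^{2R}\leq\e^{2KR\nu}$ balls of radius $\varepsilon$. There are more than $\e^{M\nu}$ integer vectors in $[0,\e^\nu]^M$, so $\Lambda'$ sends two of them into the same small ball. Their difference $p\neq0$ satisfies
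\[|\Lambda p|\leq3\varepsilon<X^{-8n\nu},\]
by the choice of $K$. Now (\ref{eq:liouville}) forces $\Lambda p=0$. Thus every $f_a$ vanishes to order greater than $s$ at $z=0$.

\medskip\noindent\emph{Step 4: the zero estimate.}
We show that $S'=\{a\in S:\mathcal P_a\neq0\text{ in }\C[Y][G,G']\}$ is thin.

Put $\Theta=J\prod_{i\leq r}t_i^2(t_i-16)$, which has no zero on $S$. The $\kappa$ derivations $\partial=\Theta\,\partial/\partial z_\iota$ do not depend on $a$. Extend them by
\[\partial G_i=G_i'\,\partial t_i,\qquad\partial G_i'=\frac{t_i+4G_i-t_i^2G_i'}{t_i^2(t_i-16)}\,\partial t_i,\]
in accordance with (\ref{eq:g}). They preserve $\C[Y][G,G']$, they do not raise the degree in $G,G'$, and they raise the degree in $t$ by an amount independent of $\nu$. Treating the elements of $W_j$ as constants, we let them act on
\[\mathcal M=W_j\otimes\C(Y)[G,G']_{\deg\leq2D}.\]
The dimension $N=h\binom{2D+2r}{2r}$ of $\mathcal M$ over $\C(Y)$ is moderate.

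Let $\mathcal N\subset\mathcal M$ be the $\C(Y)$-span of $\mathcal P$ and its iterated derivatives, and let $\ell=\dim\mathcal N$. We can choose a basis of $\mathcal N$ among the derivatives of order less than $N$. Let $\mathbf R$ be the $\ell\times N$ matrix of their coordinates in the basis $w_iG'^\beta G^\gamma$, and let $\Delta\in\C[Y]$ be a non-zero $\ell\times\ell$ minor. It is given by a polynomial of degree at most $N\nu+O(1)$ as $\nu\to\infty$.

Fix $a\in S'$. By a \emph{solution} we mean a $\C(Y)$-linear map from $\mathcal M$ to the meromorphic germs at $a$ that commutes with the derivations. We obtain solutions by applying a linear form to $W_j$ and substituting solutions of (\ref{eq:g}), with arbitrary initial values, for the $G_i$. It follows that the solutions form a complex space of dimension $N$, and that the matrix $\mathbf Z$ of any basis of this space is holomorphic and invertible at $a$.

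The substitution that defines $f_a$ is a solution. It is non-zero on $\mathcal N$, because $f_a\neq0$ by Lemma \ref{lem:ind}. The restrictions of all solutions to $\mathcal N$ span a complex space of dimension at most $\ell$. So there is a basis of solutions that begins with this substitution and whose last $N-\ell$ members vanish on $\mathcal N$. For this basis,
\[\mathbf R=(\mathbf B\mid0)\,\mathbf Z^{-1},\]
where $\mathbf B$ is a holomorphic $\ell\times\ell$ matrix whose first column consists of derivatives of $f_a$ of order less than $N$. Hence $\Delta$ is a holomorphic multiple of $\det\mathbf B$, and it vanishes to order at least $s-N$ at $a$.

Take a generic linear projection $\pi:Y\to\C^\kappa$. It is finite of degree at most $\delta$, it is \'etale at the points of $S'$, and $|t|\ll1+|\pi(t)|$ on $Y$. The norm of $\Delta$ under $\pi$ is therefore a non-zero polynomial of degree at most $\delta N\nu+O(1)$ that vanishes to order at least $s-N$ on $\pi(S')$.

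We now apply the theorem of Waldschmidt \cite{Wa} and Skoda \cite{Sk}: if a non-zero polynomial of degree $A$ vanishes to order at least $A'$ at each point of a finite subset of $\C^\kappa$, then some non-zero polynomial of degree at most $\kappa A/A'$ vanishes on that subset. For large $\nu$ we obtain a polynomial of degree at most $2n\delta N\sigma$ that vanishes on $\pi(S')$. This degree is moderate and $\pi$ is surjective, so $S'$ is thin.

\medskip\noindent\emph{Step 5: iteration.}
Since $p\neq0$, one of the functions $\sum_ip_{i\alpha\beta\gamma}w_i\in W_j$ is non-zero. It vanishes on $S\setminus S'$, because the $\xi^\alpha$ are independent on $Y$. Let $j_0=\lfloor D\log_2|S|\rfloor$. Then $W_j\subset W_{j_0}$, so $\dim W_{j_0}$ decreases strictly when $S$ is replaced by $S\setminus S'$. Repeat Steps 2--4 for this smaller set, keeping the same charts, polynomials $Q_a$ and number $j_0$. The set is exhausted after at most $(j_0+1)^C$ rounds. Thus $S$ is a union of a moderate number of thin sets, and Proposition \ref{prop:hyp} is proved. \qed

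\section{Relationships between the curves}

The next proposition removes the admissibility condition for integers.

\begin{prop}\label{prop:isog}
Let $t=k^2$ and $t'=l^2$ be distinct integers other than $0$ and $16$.
\begin{itemize}
\item[(a)] Apart from finitely many pairs, $E_k$ and $E_l$ are isogenous over $\C$ only if $t+t'=16$.
\item[(b)] They are isogenous over $\Q$ if and only if $\{t,t'\}$ is contained in one of the sets $\{1,-9,25,256\}$, $\{4,-2,18,64\}$, $\{8,-16\}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $[f_1,f_2,f_3]$ for the curve $y^2=\prod(x+f_i)$, and $\eta[f_1,f_2,f_3]$ for its twist $[\eta f_1,\eta f_2,\eta f_3]$. The quotient of $E_k$ by $(0,0)$ is $A_t=[0,1,16/t]$. The curve $[f_1,f_2,f_3]$ is isomorphic to $A_t$ over $\C$ exactly when
\[t=16\,\frac{f_2-f_1}{f_3-f_1}\]
for some ordering of the $f_i$. Over $\Q$ one needs in addition that $f_2-f_1$ be a square. If the differences of the $f_i$ are scaled to be coprime integers, then $t$ is an integer exactly when $f_3-f_1$ divides $16$.

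Only finitely many rational $t$ give complex multiplication, so we may ignore them in (a). In both parts there is then a cyclic $\Q$-isogeny, of degree $N$ say, from $A_t$ to a quadratic twist of $A_{t'}$. In (b) the twist is trivial. Both curves have all their $2$-torsion rational, so the isogeny extends at both ends to a cyclic $\Q$-isogeny of degree $4N$. By Mazur \cite{Ma} and Kenku \cite{Ke}, such a degree is one of $4,8,12,16$.

If $N=1$, then $t'$ is one of
\[16-t,\qquad\frac{256}t,\qquad\frac{256}{16-t},\qquad16-\frac{256}t,\qquad16-\frac{256}{16-t}.\]
The last four are integers for only finitely many $t$. An isomorphism over $\Q$ requires, respectively, that $t(t-16)$, $t$, $-t$, $t(16-t)$ or $-1$ be a square. This gives the pairs $\{18,-2\}$, $\{25,-9\}$, $\{1,256\}$, $\{4,64\}$ and $\{8,-16\}$.

If $N=3$, a quadratic twist of $A_t$ has the form $y^2=x^3+(\alpha x+\beta)^2$. The roots of the cubic are $-u^2$, where $u$ runs over the three rational roots of $u^3-\alpha u^2+\beta$. The numbers $1/u$ are proportional to coprime non-zero integers $a,b,c$ with distinct squares and $a+b+c=0$. The differences of the roots are then proportional to $a^3(b-c)$, $b^3(c-a)$, $c^3(a-b)$, whose greatest common divisor is $1$ or $3$. So one of them, say $a^3(b-c)$, divides $48$. Since $b-c\equiv a\pmod2$, we get $b-c\in\{\pm a,\pm3a\}$. Then $b$ or $c$ equals $0$ or $a$, which is impossible.

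Now let $N$ be even. The quotient of $[0,f_2,f_3]$ by $(0,0)$ has all its $2$-torsion rational exactly when $f_2f_3$ is a square, and the quotient of $\eta[0,b^2,a^2]$ is $-\eta[0,(a-b)^2,(a+b)^2]$. For $N=4$ the middle curve satisfies this condition at two of its points of order $2$. It therefore comes from a Pythagorean triple, and has the form $-\eta[0,(a^2-b^2)^2,(a^2+b^2)^2]$. In both cases the two ends of the isogeny are, in some order,
\[\eta[0,b^N,a^N]\qquad\text{and}\qquad-\eta[0,(a-b)^N,(a+b)^N],\]
with $a>b>0$ coprime and of opposite parity. Integrality on the first curve requires $a^N\mid16$ or $b^N\mid16$. On the second it requires $a-b=1$, or else $N=2$ and $ab\mid4$. The table lists the remaining cases. Each entry is an integral parameter $t$, followed in parentheses by the class of $\eta$ modulo squares for which the curve is isomorphic to $A_t$ over $\Q$.
\begin{center}\footnotesize
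\begin{tabular}{cc|l|l}
$N$&$(a,b)$&first curve&second curve\\\hline
2&$(2,1)$&$4\,(1),\ 64\,(1),\ 12\,(-3),\ -48\,(3)$&$-2\,(1),\ 18\,(1),\ 144\,(-1),\ -128\,(-2)$\\
2&$(4,1)$&$1\,(1),\ 256\,(1),\ 15\,(-15),\ -240\,(15)$&$-9\,(1),\ 25\,(1)$\\
2&$(3,2)$&$36\,(1),\ -20\,(5)$&$400\,(-1),\ -384\,(-6)$\\
2&$(4,3)$&$9\,(1),\ 7\,(-7)$&$784\,(-1),\ -768\,(-3)$\\
2&$(5,4)$&$25\,(1),\ -9\,(1)$&$1296\,(-1),\ -1280\,(-5)$\\
4&$(2,1)$&$1\,(1),\ 256\,(1),\ 15\,(-15),\ -240\,(15)$&$1296\,(-1),\ -1280\,(-5)$\\
4&$(3,2)$&$81\,(1),\ -65\,(65)$&$10000\,(-1),\ -9984\,(-39)$
\end{tabular}
\end{center}
The table is finite, which proves (a). The classes of $\eta$ match only in the first two rows, with $\eta=1$. Together with the case $N=1$, this proves (b).
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by descending induction on $\kappa$ that the tuples in question lie in a union of irreducible varieties of dimension $\kappa$ whose degrees add up to at most $(\log X)^{C_\kappa}$. For $\kappa=n$ we take $\C^n$. Given such a union with $\kappa\geq1$, intersect each component with the hypersurface supplied by Proposition \ref{prop:hyp}. B\'ezout's theorem gives the assertion for $\kappa-1$. The case $\kappa=0$ is the theorem.
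\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $\Sigma=\{16\}$. Tuples with one or two distinct entries are always admissible. Suppose that $m(k)/m(l)$ is algebraic of degree at most $d$. If $(k^2,l^2)$ is not $d$-minimal, then one of $m(k)$, $m(l)$ is algebraic of degree at most $d$, and so both have degree at most $d^2$. The one-element tuples $(k^2)$ and $(l^2)$ are then $d^2$-minimal. Theorem \ref{thm:main} bounds the number of pairs in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $\Sigma$ consist of $16$ and the members of the exceptional pairs in Proposition \ref{prop:isog}(a). Three distinct integers cannot add up to $16$ in pairs, so every tuple of distinct non-zero integers is admissible. Let $\mathcal E_d$ be the set of entries of the $d$-minimal tuples of at most $n$ integers in $[-X,X]$. By Theorem \ref{thm:main}, $|\mathcal E_d|\leq(\log X)^C$.

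A tuple with a relation of degree at most $d$ contains a $d$-minimal subtuple, which proves (b). In a linear relation with non-zero coefficients between vectors of the $\Q$-space $\R/\Q$, each vector belongs to a minimal dependent subfamily. So in (a) all the $k_i^2$ lie in $\mathcal E_1$, and there are at most $|\mathcal E_1|^n$ tuples.
\end{proof}

We expect that every $\Q$-linear relation among the numbers $m(k)$ with $k^2\in\Z\setminus\{0\}$ follows from (\ref{eq:known}). Our results fall short of this. The method needs many relations in order to reach a contradiction, so it neither excludes a given identity nor shows that the number of identities is finite.

\end{document}
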